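# Spectral flow, interlacing and level crossings for the BHEP operator in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gkoumas, Papadatos and Trevezas proved that the eigenvalues of the univariate Epps–Pulley operator are simple and alternate in parity. We solve the corresponding ordering problem for the multivariate BHEP operator. In every dimension we determine exactly which pairs of eigenvalue curves meet as the smoothing parameter varies. Alternation holds for all parameters only in dimension one; in higher dimensions a three-family interlacing law holds instead. Each crossing with an unperturbed level is unique, and we find its asymptotic position. In all sufficiently large dimensions, any two curves meet at most once. We also answer three univariate questions of those authors.

## 1. Introduction

The limiting null law of the BHEP test of normality in $\mathbb R^d$ is a weighted sum of independent $\chi_1^2$ variables. By [HW], the weights are the eigenvalues of the operator on $L^2(N(0,\beta^2I_d))$ with kernel
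$$K(s,t)=e^{-(|s|^2+|t|^2)/2}\sum_{n\ge3}\frac{(s\cdot t)^n}{n!}.$$
Write $\beta^2=\rho/(1-\rho)^2$ with $0<\rho<1$. **Throughout, these eigenvalues are divided by $(1-\rho)^d$.**

### Known results

Extending the univariate work [EH], Ebner, Edelmann, Henze, Ouimet and Richards [EEHOR] decomposed the operator by the degree $\ell$ of spherical harmonics. They gave equations for the following families, where $k\ge0$.

| Degree | Eigenvalues | Multiplicity contributed |
|---|---|---|
| $0$ | $A_k\in(\rho^{2k+4},\rho^{2k})$ | $1$ |
| $1$ | $B_k\in(\rho^{2k+3},\rho^{2k+1})$ | $d$ |
| $2$ | $C_k\in(\rho^{2k+4},\rho^{2k+2})$ | $(d-1)(d+2)/2$ |
| $\ge3$ | $\rho^N$, $N\ge3$ odd | $\binom{N+d-1}{N}-d$ |
| $\ge3$ | $\rho^N$, $N\ge4$ even | $\binom{N+d-1}{N}-\binom{d+1}2$ |

Only the first two families exist when $d=1$. That paper also characterizes the pole cases $A_k=\rho^{2k+2}$ and shows that they occur. Its spectral theorem adds multiplicities when different families coincide, without determining when this happens.

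For $d=1$, Gkoumas, Papadatos and Trevezas [GPT] proved that $B_0>A_0>B_1>A_1>\cdots$. They showed that $A_{j-1}=\rho^{2j}$ at exactly one parameter $\rho_j$, and that $\rho_j\uparrow1$. They also proved simplicity for every positive even integrable weight when any initial block of Taylor terms is removed from $e^{st}$. They asked for:

1. the multiplicities and coincidences in higher dimensions;
2. all intersections of even and odd eigenvalue curves when only the variance is estimated;
3. the asymptotics of $1-\rho_j$;
4. the other sets of removed terms that preserve simplicity.

### New results

For $a,y>0$ put
$$\mu_i(y)=\mathrm{p.v.}\int_0^\infty t^{a-1}\frac{(t-y)^i}{e^{t-y}-1}\,dt .$$

**Theorem 1 (spectral flow).** *Let $d\ge1$ and $k\ge0$.*

*(a) For $\lambda=A_k,B_k,C_k$, the function $\log\lambda/\log\rho$ is real-analytic with strictly negative derivative on $0<\rho<1$. It decreases*

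- *from $2k+4$ to $2k$ for $A_k$ (to $2k+1$ if $d=1$);*
- *from $2k+3$ to $2k+1$ for $B_k$;*
- *from $2k+4$ to $2k+2$ for $C_k$.*

*(b) The solvable equations $\lambda=\rho^N$ with $N\in\mathbb Z$ are exactly those in the table below. Each has exactly one solution, denoted $\rho_k^{\rm I},\dots,\rho_k^{\rm V}$. In each row the solution increases strictly with $k$, and for fixed $d$ it satisfies*
$$\log\frac1{\rho}=\frac{y}{N+d/2}+O(k^{-3}).\tag{1}$$

| Row | Equation | $a$ | The constant $y>0$ |
|---|---|---|---|
| I | $A_k=\rho^{2k+3}$ | $d/2$ | largest zero of $\mu_0\mu_2-\mu_1^2$ |
| II | $A_k=\rho^{2k+2}$ | $d/2$ | unique zero of $\mu_2$ |
| III ($d\ge2$) | $A_k=\rho^{2k+1}$ | $d/2$ | smallest zero of $\mu_0\mu_2-\mu_1^2$ |
| IV | $B_k=\rho^{2k+2}$ | $d/2+1$ | unique zero of $\mu_0$ |
| V ($d\ge2$) | $C_k=\rho^{2k+3}$ | $d/2+2$ | unique zero of $\mu_0$ |

Row II is the case treated in [GPT] and [EEHOR]. For that row we claim only (1) as new.

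**Theorem 2 (ordering).** *Let $d\ge2$ and $k\ge0$.*

*(a) For every $\rho$,*
$$\min(A_k,B_k)>C_k>\max(A_{k+1},B_{k+1}).$$

*(b) We have $B_k>A_k$ for $\rho\le\rho_k^{\rm I}$ and $A_k>B_k$ for $\rho\ge\rho_k^{\rm III}$. The set $X_k=\{\rho:A_k=B_k\}$ is finite and nonempty.*

*(c) There is an absolute constant $d_0$ such that, for all $d\ge d_0$ and all $k$, the set $X_k$ is a single point $\rho_k^\times$, at which the curves cross transversally. As $d\to\infty$,*
$$\log(1/\rho_k^\times)\sim\log\Big(1+\frac d{2k+2}\Big)\quad\text{uniformly in }k,$$
*and $\rho_k^\times\sim(2k+4)/d$ for fixed $k$.*

The largest eigenvalue governs the upper tail of the limit law. For $d\ge2$ it therefore has multiplicity $d$ for small $\beta$ and is simple for large $\beta$. In high dimension there is exactly one transition, at $\beta\sim2/\sqrt d$.

We do not compute $d_0$, and we do not prove that $X_k$ is a single point for $2\le d<d_0$.

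**Corollary 3.** *(a) Let $d\ge2$. Let $\mathcal X$ consist of the points of all the $X_k$ and the solutions in Theorem 1(b) with $N\ge3$. The families in the first table are pairwise disjoint, so that the listed multiplicities are exact, if and only if $\rho\notin\mathcal X$. The set $\mathcal X$ accumulates only at $1$, and its minimum is $\rho_0^{\rm I}$. For $\rho<\rho_0^{\rm I}$,*
$$B_0>\rho^3>A_0>C_0>\rho^4>B_1>\rho^5>A_1>C_1>\rho^6>\cdots.$$

*(b) For $d=1$ with only the variance estimated, the spectrum is simple except at $\rho_0^{\rm I}<\rho_1^{\rm I}<\cdots$. At $\rho_k^{\rm I}$ the only multiple eigenvalue is the double eigenvalue $A_k=\rho^{2k+3}$.*

*(c) The parameters of [GPT] satisfy $\log(1/\rho_j)=y/(2j+\frac12)+O(j^{-3})$, with $y$ from row II and $a=\frac12$. Hence $1-\rho_j\sim y/(2j)$ and $(1-\rho_j)\rho_j^{2j}\sim ye^{-y}/(2j)$.*

Numerically, $y\approx0.8346$ in (c). The values in [GPT] give $(2j+\frac12)\log(1/\rho_j)\approx0.8439,\ 0.8374,\ 0.8360$ for $j=1,2,3$.

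**Theorem 4 (converse to the simplicity theorem of [GPT]).** *Let $R\subset\mathbb N_0$ be finite and nonempty, and put $E_R(x)=\sum_{n\notin R}x^n/n!$. Suppose that the kernel $e^{-(s^2+t^2)/2}E_R(st)$ has only simple positive eigenvalues on $L^2(\mathbb R,w)$ for every positive even integrable weight $w$. Then $R=\{0,\dots,\max R\}$.*

## 2. A variational formula

Put $q=\rho^2=e^{-h}$. For $a>0$ let $c_n=c_n(a)=(a)_n/n!$, with $c_n=0$ for $n<0$. Let $\mathcal P_m$ be the space of polynomials in $n$ of degree less than $m$.

On $\ell^2(\mathbb N_0,c_nq^n)$, compress multiplication by $q^n$ to $\mathcal P_m^\perp$. The resulting operator $T_{a,m}$ is compact, positive and injective. Write its eigenvalues, in decreasing order, as
$$q^{u_k},\qquad u_k=k+\delta_k(a,m).$$
We call the $u_k$ *exponents*. Cauchy interlacing gives $0\le\delta_k\le m$.

The next lemma is a form of the block reduction of [EEHOR].

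**Lemma 5.** *We have*
$$A_k=\rho^{2k+2\delta_k(d/2,\,2)},\quad B_k=\rho^{2k+1+2\delta_k(d/2+1,\,1)},\quad C_k=\rho^{2k+2+2\delta_k(d/2+2,\,1)}.$$

*Proof.* Let $a=d/2+\ell$, and let $m=2,1,1$ for $\ell=0,1,2$. By the Bessel expansion of $e^{s\cdot t}$, the operator acts on the radial factor in degree $\ell$ as
$$\sum_{j\ge m}\frac{\Gamma(d/2)}{2^{\ell+2j}\,j!\,\Gamma(a+j)}\;v_{\ell+2j}\otimes v_{\ell+2j},\qquad v_n(t)=|t|^ne^{-|t|^2/2}.\tag{2}$$
Its positive eigenvalues are those of the associated Gram matrix. A gamma integral shows that this matrix is $(1-\rho)^d\rho^\ell(H_{ij})_{i,j\ge m}$, where
$$H_{ij}=\frac{\tau^{i+j}}{(1+q)^{a}}\,\frac{(a)_{i+j}}{\sqrt{i!\,j!\,(a)_i(a)_j}},\qquad\tau=\frac{\rho}{1+q}.$$

Define the Meixner polynomials by $\sum_j\sqrt{c_j}\,p_j(n)s^j=G_s(n):=(1-s/\rho)^n(1-\rho s)^{-n-a}$. The binomial series gives
$$(1-q)^a\sum_nc_nq^nx^nG_s(n)G_t(n)=\Big(\frac{1-q}{(1-\rho s)(1-\rho t)-x(\rho-s)(\rho-t)}\Big)^a .$$
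At $x=1$ the right side is $(1-st)^{-a}$, so the $p_j$ are orthonormal for the weight $(1-q)^ac_nq^n$. They are complete because this weight has an exponential moment. At $x=q$ the right side is $(1+q)^{-a}(1-\tau(s+t))^{-a}$. Hence $H$ is the matrix of multiplication by $q^n$ in this basis. ∎

We use the functions
$$\gamma(x)=\frac h{e^{hx}-1},\qquad\omega(x)=x\gamma(x),\quad\omega(0)=1 .$$
The function $\omega$ is positive with $\omega'<0$. The function $\gamma$ has the sign of $x$ and decreases on each half-line. Also $\partial_h\gamma=\omega'/h<0$, and $\gamma(x)\to1/x$ as $h\to0$.

Replace $f\in\ell^2(c_nq^n)$ by $\phi(n)=q^nf(n)$. Then $\mathcal P_m^\perp$ becomes
$$\mathcal C_h=\Big\{\phi\in\ell^2(c_ne^{hn}):\ \sum_nc_n\phi(n)p(n)=0\ \text{ for all }p\in\mathcal P_m\Big\},$$
and the min–max principle becomes
$$u_k=\min_{\substack{L\subset\mathcal C_h\\ \dim L=k+1}}\ \max_{0\ne\phi\in L}\Lambda(\phi,h),\qquad\Lambda(\phi,h)=\frac1h\log\frac{\sum c_ne^{hn}\phi(n)^2}{\sum c_n\phi(n)^2}.\tag{3}$$
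The linear constraints no longer involve $h$, and $e^\Lambda$ is a power mean of order $h$. This is the source of the monotonicity in Theorem 1.

The eigenvalue equation at exponent $u$ reads
$$\phi\in\mathcal C_h,\qquad\phi(n)/\gamma(n-u)=p(n)\ \text{ for some }p\in\mathcal P_m,\tag{4}$$
where $1/\gamma(0)=0$.

**Lemma 6.** *Let $m\ge1$.*

*(a) The exponents are simple and real-analytic in $h$.*

*(b) A noninteger $u>0$ is an exponent if and only if the quadratic form $M_u(p)=\sum c_np(n)^2\gamma(n-u)$ on $\mathcal P_m$ is degenerate. Otherwise, with $n_-$ denoting the negative index,*
$$\#\{k:u_k<u\}=\lceil u\rceil-n_-(M_u).\tag{5}$$

*Proof.* (a) A nonzero $\phi\in\mathcal C_h$ has at least $m$ sign changes. In particular it is not supported at one point, so $p\ne0$ in (4).

A solution of (4) has at most $\deg p+1$ sign changes. This is clear for noninteger $u$. For integer $u$ we have $p=(n-u)\tilde p$ and $\phi(n)=\tilde p(n)\omega(n-u)$ for $n\ne u$, and the value at $u$ adds at most two sign changes.

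Thus every eigenvector has $\deg p=m-1$, which forces the eigenspace to be one-dimensional.

The matrix $(1+q)^aH$ at $\tau$ is obtained from the one at a larger $\tau_0$ by multiplying on both sides by $\operatorname{diag}((\tau/\tau_0)^i)$. It is therefore norm-analytic, and so are its simple eigenvalues [Kat].

(b) The first claim follows from (4). For the second, consider $Q(\phi)=\sum c_n\phi(n)^2/\gamma(n-u)$ on $\ell^2(c_ne^{hn})$. Its negative index is $\lceil u\rceil$, and its restriction to $\mathcal C_h$ has negative index $\#\{k:u_k<u\}$.

The space $\mathcal C_h$ is the $Q$-orthogonal complement of $\{p\,\gamma(\cdot-u):p\in\mathcal P_m\}$, on which $Q$ equals $M_u$. If $M_u$ is nondegenerate, these two subspaces are complementary and their indices add. ∎

Put
$$S_i(u)=\sum_nc_n(n-u)^i\gamma(n-u).$$
The sums $S_1>0$ and $S_2$ are regular at the integers. We record three consequences of (4).

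- For $m=1$, $S_0$ increases from $-\infty$ to $+\infty$ on $(k,k+1)$, and its zero there is $u_k$.
- For $m=2$, a noninteger $u$ is an exponent if and only if $S_0S_2=S_1^2$. One may then take $p(n)=n-u-\theta(u)$, where $\theta=S_2/S_1$.
- For $m=2$, an integer $j\ge0$ is an exponent if and only if $S_2(j)=0$. Indeed, take $p=n-j$. The constraint against $1$ fixes $\phi(j)$, and the constraint against $n-j$ is $S_2(j)=0$.

## 3. The flow

By Lemma 5, the next proposition proves Theorem 1(a). It also gives the list of equations in Theorem 1(b) and the uniqueness of their solutions.

**Proposition 7.** *For all $a>0$, $m\ge1$ and $k\ge0$, we have $\partial_h\delta_k>0$. Moreover $\delta_k\to m$ as $h\to\infty$, and $\delta_k\to\max(0,1-a)$ as $h\to0$.*

*Proof. Monotonicity.* Fix $h$, and let $L$ be the span of the first $k+1$ eigenvectors. By (4), its elements are $O(n^{m-1}e^{-hn})$. So $L\subset\mathcal C_{h'}$ and $\Lambda$ is smooth on $(L\setminus\{0\})\times(0,2h)$, for $0<h'<2h$.

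The function $h'\mapsto h'\Lambda(\phi,h')$ is the cumulant generating function of a nondegenerate law. It vanishes at $0$ and has positive second derivative, so $\partial_{h'}\Lambda>0$. By compactness, $\partial_{h'}\Lambda\ge\varepsilon>0$ for $\phi$ in the unit sphere of $L$ and $h/2\le h'\le h$. Then (3) gives $u_k(h')\le u_k(h)-\varepsilon(h-h')$.

*The limit $h\to\infty$.* Every $(k+1)$-dimensional $L\subset\mathcal C_h$ contains some $\phi\ne0$ vanishing on $n<k$. Testing the constraints against the Lagrange polynomials of the nodes $k,\dots,k+m-1$ gives
$$|\phi(j)|\lesssim\sum_{n\ge k+m}c_nn^{m-1}|\phi(n)|$$
at each node $j$. By Cauchy–Schwarz, for $h\ge1$,
$$\sum_n c_n\phi(n)^2\lesssim\sum_{n\ge k+m}c_ne^{n-k-m}\phi(n)^2\le e^{-h(k+m)}\sum_nc_ne^{hn}\phi(n)^2,$$
with constants independent of $h$ and $\phi$. Hence $u_k\ge k+m-O(1/h)$.

*The limit $h\to0$.* Fix $u\in(k,k+1)$ and $p\ne0$. Then $M_u(p)$ increases to $\sum c_np(n)^2/(n-u)$. Since $c_n\asymp n^{a-1}$, this limit is $+\infty$ unless $a<1$ and $p$ is constant. In that case Gauss's summation formula gives
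$$\sum_n\frac{c_n}{n-u}=\frac{\Gamma(-u)\Gamma(1-a)}{\Gamma(1-a-u)}.$$
This function increases on $(k,k+1)$ and vanishes at $k+1-a$.

If $u>k+\max(0,1-a)$, the limit is therefore positive for every $p\ne0$. By monotonicity and compactness of the unit sphere, $M_u$ is positive definite for small $h$. Then (5) gives $u_k<u$.

If $a<1$ and $u<k+1-a$, then $M_u(1)<0$ for all $h$. Applying (5) at non-exponents $u\uparrow k+1-a$ gives $u_k\ge k+1-a$. ∎

In particular $0<\delta_k<m$.

## 4. Interlacing

We use the standard single-crossing principle (see [Kar]). Suppose that $\chi_n$ changes sign once, from $-$ to $+$, and that $\sum c_n\chi_n=0$. Then $\sum c_nr_n\chi_n$ is positive if $r_n$ is strictly increasing, and nonpositive if $r_n$ is nonincreasing.

For $a'>a$ the ratio $c_n(a')/c_n(a)$ is strictly increasing. Taking $\chi_n=\gamma(n-u_k)$ gives the first inequality below. The second follows from (3).
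$$\delta_k(a',1)<\delta_k(a,1)\le\delta_k(a,2)\qquad(a'>a).\tag{6}$$

**Lemma 8.** *We have $\delta_k(a,m)<\delta_{k+1}(a,m)$ if $m=1$ and $a\ge1$, and also if $m=2$ and $a>0$.*

*Proof.* For $a\ge1$ the ratio $c_{n+1}/c_n$ is nonincreasing. So for $m=1$ and $u=u_k$,
$$S_0(u+1)=\gamma(-1-u)+\sum_{n\ge0}c_{n+1}\gamma(n-u)<0.$$
Hence $u_{k+1}>u_k+1$.

Now let $m=2$. We first show that
$$\theta(u+1)<\theta(u)\qquad(u>0).\tag{7}$$
Put $\chi(x)=(x-\theta(u))\omega(x)$. Then $\sum c_n\chi(n-u)=0$, and $\chi(-1-u)<0$ because $\theta(u)>-u$. Inequality (7) is equivalent to
$$\chi(-1-u)+\sum_{n\ge0}c_{n+1}\chi(n-u)<0 .$$
For $a\ge1$ this follows from single crossing.

For $a<1$ we adapt a device from [GPT]. The left side equals $\chi(-1-u)-\sum_{n\ge0}(c_n-c_{n+1})\chi(n-u)$, and the numbers $c_n-c_{n+1}$ are positive with sum $1$. The function $\chi$ increases on $(-\infty,\theta(u)]$ and is positive afterwards. So $\chi(n-u)>\chi(-1-u)$ for all $n\ge0$, which proves (7).

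Next we show that $u$ and $u+1$ are never both exponents. For integer $u$ this would give $\theta(u)=\theta(u+1)=0$, contradicting (7). For noninteger $u$, let a superscript $+$ denote the parameter $a+1$, so that
$$(a+n)c_n=ac_n^+,\qquad nc_n=ac_{n-1}^+.$$
Test the eigenvector at $u$ against $a+n$, and the eigenvector at $u+1$ against $n$. This gives
$$S_1^+(u)=\theta(u)S_0^+(u),\qquad S_1^+(u)=\theta(u+1)S_0^+(u).$$
Since $S_1^+>0$, this again contradicts (7).

So $\delta_{k+1}-\delta_k$ has a constant nonzero sign in $h$. To find it, choose $h$ with $\delta_k(h)=1$ and $h'$ with $\delta_{k+1}(h')=1$. At $h$ we have $\theta(k+1)=0$, so $S_2(k+2)<0$ by (7). At $h'$ we have $S_2(k+2)=0$. Since $S_2(k+2)$ decreases in $h$, we get $h'<h$. Thus $\delta_{k+1}(h)>1=\delta_k(h)$. ∎

Lemma 8 and Proposition 7 show that the solutions in each row of Theorem 1(b) increase strictly with $k$.

To compare $B_k$ with $C_k$ we use geometric weights, for which the sums are explicit. Let
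$$\vartheta(x)=\sin\pi x\prod_{j\ge1}\big(1-2e^{-4\pi^2j/h}\cos2\pi x+e^{-8\pi^2j/h}\big)$$
be the odd theta function of the lattice $\mathbb Z+(2\pi i/h)\mathbb Z$. Kronecker's formula [W] states that, for $0<s<1$,
$$\mathcal K(s,u):=\sum_{n\in\mathbb Z}e^{hs(n-u)}\gamma(n-u)=-\frac{\vartheta'(0)\,\vartheta(s+u)}{\vartheta(s)\,\vartheta(u)}.\tag{8}$$
To check it, note that both sides have period $1$ in $u$ and multiplier $e^{-2\pi is}$ under $u\mapsto u+2\pi i/h$. They have the same poles and residues, so Liouville's theorem applies.

**Lemma 9.** *Let $(w_n)_{n\ge0}$ be positive, log-concave and of polynomial growth. Suppose that $v\in(k,k+1)$ and $\sum w_n\gamma(n-v)=0$. Then*
$$-\sum_nw_n\gamma'(n-v)\ \ge\ h\sum_nw_n\omega(n-v).$$

*Proof.* Put $s=k+1-v$. By (8), $\mathcal K$ vanishes on the line $s+u=k+1$. So both $\mathcal K$ and $(\partial_s-\partial_u)\mathcal K$ vanish at $(s,v)$. Hence, for every real $\kappa$,
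$$\sum_{x\in\mathbb Z-v}e^{hsx}F_\kappa(x)=0,\qquad F_\kappa:=-\gamma'-h\omega-\kappa\gamma .\tag{9}$$

We have $F_\kappa(x)=\gamma(x)\,(\gamma(x)+h-hx-\kappa)$. The second factor decreases from $+\infty$ to $-\infty$ on each half-line. Call its zeros $x_-<0<x_+$. Then $F_\kappa$ is positive on $(x_-,x_+)\setminus\{0\}$ and negative outside $[x_-,x_+]$. As $\kappa$ runs through $\mathbb R$, the pair $(x_-,x_+)$ moves continuously from $(0,+\infty)$ to $(-\infty,0)$.

Let $W$ interpolate linearly the values $W(n-v)=w_ne^{-hs(n-v)}$, with $w_n=0$ for $n<0$. Then $W(0)>0$ and $W(\pm\infty)=0$. So some $\kappa$ gives $W(x_-)=W(x_+)=:W_0>0$.

By log-concavity, $W$ is unimodal and has no positive plateau except possibly at its maximum. Therefore $(W-W_0)F_\kappa\ge0$. Multiply by $e^{hsx}$, sum, and use (9). This gives $\sum w_nF_\kappa(n-v)\ge0$, and the term containing $\kappa$ vanishes by hypothesis. ∎

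**Lemma 10.** *If $a\ge2$, then $\delta_k(a,1)-\delta_k(a+1,1)<\frac12$.*

*Proof.* We may assume $\delta_k(a,1)>\frac12$. By (6), $\delta_k(2,1)>\frac12$, so $\sum_{n\ge0}(n+1)\gamma(n-k-\frac12)<0$.

Put $L=k+\frac32$. In this sum, pair the terms with $n-k-\frac12=\pm x$, where $0<x<L$. Using $\gamma(-x)=-h-\gamma(x)$ and $\omega(x)\ge1-hx/2$, we get
$$(L+x)\gamma(x)+(L-x)\gamma(-x)=2\omega(x)+hx-hL\ge2-hL .$$
The unpaired terms are positive. Hence $hL>2$, and so $h(a+k)>2$.

For $\xi\ge a$ the weights $w_n=(\xi+n)c_n(a)$ are log-concave. Let $v(\xi)\in(k,k+1)$ be the zero of
$$\sum_n w_n\gamma(n-v)=(\xi+v)S_0(v)+S_1(v).$$
Then $v(a)=k+\delta_k(a+1,1)$ and $v(\infty)=k+\delta_k(a,1)$. Implicit differentiation and Lemma 9 give
$$v'(\xi)=\frac{S_1(v)/(\xi+v)}{-\sum w_n\gamma'(n-v)}\le\frac1{h(\xi+v)(\xi+\bar n)},\qquad\bar n=\frac{\sum nc_n\omega(n-v)}{\sum c_n\omega(n-v)} .$$

The function $e^{hx}\omega(x)=\omega(-x)$ is increasing. So $\bar n$ is at least the mean $aq/(1-q)$ of the weights $c_nq^n$. Thus $h(a+\bar n)\ge ah/(1-q)>2$. Also $h(a+v)>2$. Therefore
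$$v(\infty)-v(a)<\int_a^\infty\frac{h\,d\xi}{(h(\xi-a)+2)^2}=\frac12 .\qquad∎$$

**Proof of Theorem 2(a),(b).** Lemma 10 with $a=d/2+1$ gives $B_k>C_k$.

In degrees $0$ and $2$, the sum (2) runs over the same $v_n$, with $n\ge4$ even. The coefficient in degree $2$ is $n/(n+d)$ times the coefficient in degree $0$. So the degree-$0$ form strictly exceeds the degree-$2$ form wherever the latter is positive. Min–max gives $A_k>C_k$.

By (6) and Lemma 8, $\delta_k(d/2+2,1)$ is smaller than both $\delta_{k+1}(d/2,2)$ and $\delta_{k+1}(d/2+1,1)$. Hence $C_k>\max(A_{k+1},B_{k+1})$.

For $\rho\le\rho_k^{\rm I}$ we have $A_k\le\rho^{2k+3}<B_k$. For $\rho\ge\rho_k^{\rm III}$ we have $A_k\ge\rho^{2k+1}>B_k$. The analytic function $A_k-B_k$ therefore has finitely many zeros, and at least one. ∎

## 5. Proof of the asymptotic formula (1)

**Lemma 11.** *Fix $a>0$ and $i\in\{0,1,2\}$. If $i=0$, assume $u\in\frac12+\mathbb Z$. Uniformly for $y=h(u+a/2)$ in compact subsets of $(0,\infty)$,*
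$$\Gamma(a)h^{a-1+i}S_i(u)=\mu_i(y)+O(h^2)\qquad(h\to0).$$

*Proof.* The left side is $\Gamma(a)h^a\sum c_nf(t_n)$, where $t_n=h(n+a/2)$ and $f(t)=(t-y)^i/(e^{t-y}-1)$.

For $\operatorname{Re}z=\frac12$,
$$h^a\sum_nc_ne^{-zt_n}=h^ae^{-ahz/2}(1-e^{-hz})^{-a}=z^{-a}+O(h^2|z|^2).\tag{10}$$
For $h|z|\le1$ this is Taylor's formula. For $h|z|>1$ it holds because the sum and $z^{-a}$ both have modulus at most $2^a$.

Let $i\ge1$, and cut $f$ off smoothly on the negative half-line. Then $e^{t/2}f$ is a Schwartz function. So $f$ is a superposition of the functions $e^{-zt}$, $\operatorname{Re}z=\frac12$, with a rapidly decreasing density. Integrate (10) against this density and use $\Gamma(a)z^{-a}=\int_0^\infty t^{a-1}e^{-zt}dt$. This proves the claim.

For $i=0$, split $f$ into a smooth part, treated as above, and a part $g(t)/(t-y)$ with $g\in C_c^\infty(0,\infty)$. On the support of $g$ we have $\Gamma(a)h^{a-1}c_n=P_h(t_n)$, where
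$$P_h(t)=h^{a-1}\frac{\Gamma(t/h+a/2)}{\Gamma(t/h+1-a/2)}=t^{a-1}+O(h^2).$$
This holds with all derivatives, by Stirling's expansion in the right half-plane.

Since $u$ is a half-integer, the grid is symmetric about $y$. With $g_h=gP_h$, the remaining sum is the midpoint rule of mesh $h$ for
$$\int_0^\infty\frac{g_h(y+x)-g_h(y-x)}x\,dx .$$
The integrand is uniformly smooth and compactly supported, so the error is $O(h^2)$. ∎

Let $\mathcal N(y)=(y^{1-a-i-j}\mu_{i+j}(y))_{0\le i,j<m}$. This is the matrix of the form
$$p\mapsto\mathrm{p.v.}\int_{-1}^\infty(1+x)^{a-1}p(x)^2\frac y{e^{yx}-1}\,dx .$$
Since $\partial_h\gamma<0$, the derivative $\mathcal N'(y)$ is negative definite. Monotone convergence, applied to $\mathcal N(y)-\mathcal N(1)$, gives the limits of the form at each $p\ne0$:

- As $y\to\infty$, it tends to $-\infty$.
- As $y\to0$, it tends to $+\infty$ if $a\ge1$ or $p$ is nonconstant.
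- As $y\to0$ with $a=\frac12$ and $p=1$, it tends to $\mathrm{p.v.}\int_0^\infty t^{-1/2}(t-1)^{-1}dt=0$.

It follows that $\mu_2$ has exactly one zero, and that this zero is simple. For $m=2$ the eigenvalues of $\mathcal N$ are distinct, since $\mu_1>0$. For $m=1,2$, each eigenvalue has negative derivative and vanishes exactly once. The only exception is the smaller eigenvalue when $a=\frac12$ and $m=2$, which is always negative.

In rows I, III, IV and V the equation is $u_k=u$, with $u=k+\nu-\frac12$. Here $\nu=2$ in row I and $\nu=1$ otherwise. The tabulated constant, call it $y_*$, is the point where $n_-(\mathcal N)$ jumps from $\nu-1$ to $\nu$.

By Lemma 11, $M_u$ is congruent to $\mathcal N(y)+O(k^{-2})$. Take a large constant $D$. For large $k$, the form $M_u$ is then nondegenerate at $y=y_*-Dk^{-2}$ and at $y=y_*+Dk^{-2}$, with negative indices $\nu-1$ and $\nu$ respectively. By (5), $u_k<u$ at the first point and $u_k>u$ at the second.

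In row II take $u=k+1$. Lemma 11 shows that $S_2(u)$ changes sign between the corresponding two points.

In every row the solution thus satisfies $h(u+a/2)=y_*+O(k^{-2})$. Since $h=2\log(1/\rho)$ and $2u+a=N+d/2$, this is (1). Theorem 1 is proved. ∎

## 6. High dimension

**Proposition 12.** *Let $m\in\{1,2\}$. Put $r=c_{k+1}/c_k=(a+k)/(k+1)$, $\sigma=\log r$ and $s=\sigma/h$. As $a\to\infty$, uniformly in $k\ge0$,*
$$\delta_k(a,m)\to m(1-s)\quad\text{in }C^1\text{ on }\tfrac18\le s\le\tfrac78 .$$
*If $r\to\infty$, then also $q^{u_k}\sim q^{k+m}c_{k+m}/c_k$ uniformly on that interval.*

*Proof.* It suffices to treat sequences $(a,k)$ along which either $r\to\infty$ or $r$ converges. In each case we construct a continuous branch $u(s)$ of exponents with the stated behaviour.

Such a branch must be $u_k$. Its index is constant, by simplicity. For $m=1$ it lies in $(k,k+1)$. For $m=2$ it passes through $k+1$, which only $u_k$ can do.

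*Case 1: $r\to\infty$.* Let $q$ be complex with $r^{-9}\le|q|\le r^{-9/8}$, so that $r|q|\to0$. For $|\zeta-1|\le\frac12$ set
$$z=\zeta\,q^{k+m}\frac{c_{k+m}}{c_k},\qquad w_n=\frac{c_n}{c_k}\,\frac{q^n}{z-q^n}.$$
For real $z=q^u$ we have $w_n=c_n\gamma(n-u)/(hc_k)$.

The ratio $c_{n+1}/c_n$ is at least $r$ for $n\le k$ and at most $r$ for $n\ge k$. At $n=k+1$ it is at least $r/2$. Hence $z/q^k\to0$ and $z/q^{k+m}\to\infty$. It follows that, uniformly,
$$w_k\to-1,\qquad w_{k+m}\to1/\zeta,\qquad|w_{k-j}|\lesssim r^{-j},\qquad|w_{k+m+j}|\lesssim(r|q|)^j\quad(j\ge1).$$
For $m=2$ we also have $1/w_{k+1}=O(r|q|+1/r)\to0$.

By Section 2, the exponents in this range correspond to the real zeros of
$$\sum_nw_n\quad(m=1),\qquad\qquad\frac1{w_{k+1}}\sum_{n<l}(l-n)^2w_nw_l\quad(m=2).$$
The second expression also covers $u=k+1$, where it is a nonzero multiple of $S_2(k+1)$.

Both expressions are holomorphic in $(q,\zeta)$ and converge uniformly to $1/\zeta-1$. By Rouché's theorem there is a unique zero $\zeta(q)$. It is holomorphic, real for real $q$, and tends to $1$. Cauchy's estimate gives $d\log\zeta/d\log q\to0$. Finally,
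$$u=k+m-\frac s\sigma\Big(\log\frac{c_{k+m}}{c_k}+\log\zeta\Big),\qquad\log\frac{c_{k+m}}{c_k}=m\sigma+O(1),\qquad\log q=-\frac\sigma s .$$
These relations give both assertions.

*Case 2: $r$ converges.* Then $\sigma\asymp a/k$, so $k\sigma\to\infty$. Put $\hat c_n=r^{k-n}c_n/c_k$. By log-concavity, $0\le\hat c_n\le1$, with $\hat c_k=\hat c_{k+1}=1$. For $n\ge k/2$ the second differences of $\log c_n$ are $O(a/k^2)=O(\sigma/k)$. Hence
$$|1-\hat c_n|\lesssim\frac{\sigma^2\,|n-k|\,|n-k-1|}{k\sigma}\qquad(n\in\mathbb Z).\tag{11}$$
For $n<k/2$ this holds because the right side is large.

Let $(s,u-k)$ range over a small fixed complex neighbourhood of $[\frac18,\frac78]\times[\frac1{10},m-\frac1{10}]$, with $h=\sigma/s$. Writing $x=n-u$, we have for $i\le2$
$$\frac{h^iS_i(u)}{c_kr^{u-k}}=\sum_{n\in\mathbb Z}\hat c_ne^{hsx}(hx)^i\gamma(x)=\partial_s^i\mathcal K(s,u)+O\Big(\frac1{k\sigma}\Big).$$
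Here $\partial_s$ is taken at fixed $h$, and the error is holomorphic. Indeed, by (11) the error terms vanish at $n=k,k+1$. The others are $\lesssim(k\sigma)^{-1}\sigma e^{-\varepsilon\sigma|n-k|}$ for a fixed $\varepsilon>0$.

We now use the classical identities [WW]
$$(\log\vartheta)''=-\wp+\text{const},\qquad\wp(x)-\wp(y)=-\frac{\vartheta'(0)^2\,\vartheta(x+y)\vartheta(x-y)}{\vartheta(x)^2\vartheta(y)^2}.$$
Together with (8) they give
$$\vartheta(u)\,\big(\mathcal K\,\partial_s^2\mathcal K-(\partial_s\mathcal K)^2\big)=\frac{\vartheta'(0)^4}{\vartheta(s)^4}\,\vartheta(u+2s).$$

Along our sequence $\vartheta$ converges locally uniformly. The limit is $\sin\pi x$ if $\sigma\to0$, and in all cases its zeros near the real axis are the integers and are simple. The functions $\vartheta(u)\mathcal K$, $\partial_s\mathcal K$ and $\partial_s^2\mathcal K$ have no poles in our neighbourhood and remain bounded there.

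So, after normalization, the equation for the exponents is
$$\vartheta(u+ms)+o(1)=0,$$
with a uniformly small holomorphic error. For $m=2$ this again covers $u=k+1$. Rouché's theorem gives a holomorphic solution $u(s)=k+m(1-s)+o(1)$, which is real for real $s$. Cauchy's estimate gives convergence of the derivative. ∎

**Proof of Theorem 2(c).** Put $a=d/2$. By Lemma 5, $A_k=B_k$ if and only if
$$\delta_k(a,2)-\delta_k(a+1,1)=\tfrac12 .\tag{12}$$
This forces $\frac12<\delta_k(a,2)<\frac32$. For large $d$, Propositions 7 and 12 then confine all solutions to $\frac15<s<\frac45$, where $s$ is defined using the parameter $a$.

By concavity of $\log(1+x)$, the ratio of the values of $\sigma$ for $a+1$ and $a$ lies between $1$ and $a/(a-1)$. So the left side of (12) tends to $1-s$ in $C^1[\frac15,\frac45]$, uniformly in $k$.

For large $d$ there is therefore exactly one solution. It is transversal, and $s\to\frac12$. Hence $\log(1/\rho_k^\times)=h/2\sim\sigma\sim\log(1+d/(2k+2))$.

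For fixed $k$, the second assertion of Proposition 12 gives $A_k/B_k\sim\rho(a+k)/(k+2)$. Thus $\rho_k^\times\sim(2k+4)/d$. ∎

## 7. Proofs of Corollary 3 and Theorem 4

**Proof of Corollary 3.** (a) Theorems 1 and 2 list all coincidences between the families. By (1), and because $X_k$ is finite and lies above $\rho_k^{\rm I}$, they accumulate only at $1$.

Let $\rho<\rho_0^{\rm I}$. Then $\rho<\rho_k^{\rm I}$ for all $k$, so
$$\rho^{2k+3}>A_k>C_k>\rho^{2k+4}.$$
In particular $\delta_k(d/2+2,1)>\frac12$. By (6), $\delta_k(d/2+1,1)>\frac12$, so $\rho^{2k+2}>B_k>\rho^{2k+3}$. This gives the stated order and shows that $\min\mathcal X=\rho_0^{\rm I}$.

(b) By [GPT], the variance-only operator has even eigenvalues $A_k$ and odd eigenvalues $\rho^{2i+1}$, $i\ge0$. For $d=1$, row I is the only row in which $A_k$ meets an odd power of $\rho$. Its solutions are unique and distinct.

(c) This is (1) in row II, with $N=2j$. ∎

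**Proof of Theorem 4.** Let $v(t)=(e^{-t^2/2}t^n/\sqrt{n!})_{n\notin R}$. For a finite even measure $\nu$, put
$$G_\nu=\int v(t)\otimes v(t)\,d\nu(t)\quad\text{on }\ell^2(\mathbb N_0\setminus R).$$
For $d\nu=w\,dt$, this operator has the same positive eigenvalues as the given kernel. It splits into an even block and an odd block, according to the parity of $n$.

The admissible weights form a convex set, and by hypothesis eigenvalues of the two blocks never meet. So the parities $\epsilon_0,\epsilon_1\in\{\pm1\}$ of the two largest eigenvalues do not depend on $w$. This order persists, with ties allowed, under norm limits. Such limits include $G_\nu$ for every finitely supported even $\nu$.

For $t>0$, let $\nu_t$ have unit masses at $\pm t$. The two blocks of $G_{\nu_t}$ have rank one, with positive eigenvalues
$$e^{-t^2}\big(E_R(t^2)\pm E_R(-t^2)\big).$$
Hence $\epsilon_1=-\epsilon_0$ and $\epsilon_0E_R(-t^2)\ge0$. Put $M=\max R$. As $t\to\infty$ we have $E_R(-t^2)\sim-(-t^2)^M/M!$, so $\epsilon_0=(-1)^{M+1}$.

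Suppose that $n_0=\min(\mathbb N_0\setminus R)$ is less than $M$. For $D>0$, the operator $G_{\nu_t}+D\,e_{n_0}\otimes e_{n_0}$ is the norm limit of $G_\nu$ for
$$\nu=\nu_t+\tfrac12D\,n_0!\,\eta^{-2n_0}\nu_\eta,\qquad\eta\to0 .$$
As $D\to\infty$, its largest eigenvalue diverges. Its other two positive eigenvalues converge, block by block, to those of the compression of $G_{\nu_t}$ to $e_{n_0}^\perp$. These are
$$e^{-t^2}\big(E_{R'}(t^2)\pm E_{R'}(-t^2)\big),\qquad R'=R\cup\{n_0\}.$$
So $\epsilon_1E_{R'}(-t^2)\ge0$. Since $\max R'=M$, we get $\epsilon_1=(-1)^{M+1}=\epsilon_0$, a contradiction. ∎
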